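\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Cp}{Cap}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Capacity criteria for L\'evy operators]
{Capacity Criteria and Removable Sets\\
for Riccati and Lane--Emden Equations\\ Driven by L\'evy Operators}
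\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a L\'evy operator whose symbol is comparable to $|\xi|^{2s}$, where $s\in(0,1)$. Its L\'evy measure may be singular, non-symmetric and non-homogeneous. For $s>1/2$ we prove that the Riccati equation $-Lu=|\nabla u|^p+\varepsilon\mu$ is solvable in $\R^d$ for small $\varepsilon>0$ if and only if the positive measure $\mu$ is dominated by a multiple of the Riesz capacity $\Cp_{2s-1,p'}$. This is the nonlocal form of a theorem of Hansson, Maz'ya and Verbitsky. Even for the fractional Laplacian, only a weaker necessary condition was known. For the Lane--Emden equation we obtain the same criterion with $\Cp_{2s,p'}$, for all $s\in(0,1)$. We also prove sharp Liouville theorems and characterize removable compact sets.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

When a superlinear source is added to an elliptic equation, sufficiently concentrated data no longer produce a solution, however small their mass. For the Laplacian, Riesz capacities describe exactly how much concentration is allowed. For nonlocal operators such a description is available only when the source does not involve the gradient and the Green function behaves pointwise like a Riesz kernel.

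Let $d\ge1$, $p>1$, and let $\mu$ be a positive Radon measure on $\R^d$. We consider the Riccati (or stationary Kardar--Parisi--Zhang) equation
\begin{equation}
\label{eq.ric}
-Lu=|\nabla u|^p+\mu\quad\text{in }\mathscr D'(\R^d)
\end{equation}
and the Lane--Emden equation
\begin{equation}
\label{eq.le}
-Lu=|u|^p+\mu\quad\text{in }\mathscr D'(\R^d).
\end{equation}
Here
\begin{equation}
\label{eq.L}
Lu(x)=b\cdot\nabla u(x)+\int_{\R^d}\bigl(u(x+y)-u(x)-y\cdot\nabla u(x)\mathbf 1_{\{|y|<1\}}\bigr)\,J(dy),
\end{equation}
with a vector $b$ and a L\'evy measure $J$. Our only assumption concerns the symbol
\[
\psi(\xi)=-ib\cdot\xi+\int_{\R^d}\bigl(1-e^{i\xi\cdot y}+i\xi\cdot y\,\mathbf 1_{\{|y|<1\}}\bigr)\,J(dy).
\]
We require that, for some $s\in(0,1)$ and $\Lambda\ge1$,
\begin{equation}
\label{eq.H}
\Lambda^{-1}|\xi|^{2s}\le\operatorname{Re}\psi(\xi)\le|\psi(\xi)|\le\Lambda|\xi|^{2s},\qquad\xi\in\R^d.
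\end{equation}
Every non-degenerate strictly $2s$-stable generator satisfies \eqref{eq.H}. The symmetric operators satisfying \eqref{eq.H} are the general elliptic operators of order $2s$ of \cite{FR,GR}.

We treat \eqref{eq.ric} and \eqref{eq.le} together by writing them as
\begin{equation}
\label{eq.main}
-Lu=|\nabla^ju|^p+\mu,\qquad j\in\{0,1\},\quad j<2s,
\end{equation}
where $\nabla^0u=u$. Throughout the paper
\[
\beta:=2s-j,\qquad q:=\frac p{p-1}.
\]
The inequality $\beta q<d$ means that $\beta<d$ and $p>d/(d-\beta)$. In this range we put $I\sigma(x):=\int|x-y|^{\beta-d}\sigma(dy)$ and, for compact $K$,
\[
\Cp(K)=\Cp_{\beta,q}(K):=\inf\bigl\{\|g\|_q^q:\ g\ge0,\ Ig\ge1\text{ on }K\bigr\}.
\]

\subsection{Main results}

Solutions and supersolutions of \eqref{eq.main} may change sign and need not decay. Apart from local integrability, they are subject only to a tail condition that makes $Lu$ a distribution (Definition~\ref{def.sol}). For the fractional Laplacian every function in the usual space $L^1((1+|x|)^{-d-2s}dx)$ satisfies it.

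Suppose that $\beta q<d$. We prove (see Theorems~\ref{th.nec} and~\ref{th.suf}) that there are constants $c_0,C_0>0$, depending only on $d,s,p,\Lambda$, with the following properties:
\begin{itemize}
\item if \eqref{eq.main} has a supersolution $u$, then
\begin{equation}
\label{eq.nec}
\mu(K)+\int_K|\nabla^ju|^p\,dx\le C_0\Cp(K)\quad\text{for all compact }K\subset\R^d;
\end{equation}
\item if $\mu(K)\le c_0\Cp(K)$ for all compact $K\subset\R^d$, then \eqref{eq.main} has a solution.
\end{itemize}
Thus the equation with datum $\varepsilon\mu$ is solvable for small $\varepsilon>0$ exactly when $\mu$ is dominated by a multiple of $\Cp$. In particular, the class of such measures depends on $L$ only through its order. As in the local theory, the two constants are not claimed to coincide.

If $\beta q\ge d$, then a supersolution exists only for $\mu=0$, and it satisfies $\nabla^ju=0$ (Corollary~\ref{cor.liou}). Hence $d/(d-2s+1)$ is the exact Liouville exponent for the inequality $-Lu\ge|\nabla u|^p$.

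Finally, let $2s<\beta q<d$. The first inequality is automatic for \eqref{eq.le} and means $p<2s$ for \eqref{eq.ric}. Theorem~\ref{th.rem} shows that a compact set $E$ is removable for non-negative solutions of $-Lu=|\nabla^ju|^p$ in $\R^d\setminus E$ if and only if $\Cp(E)=0$. Boundary value problems are not considered here.

\subsection{Novelty and main difficulties}

For the Laplacian, the criterion for \eqref{eq.le} is due to Baras and Pierre \cite{BP} and Adams and Pierre \cite{AdP}. The criterion for \eqref{eq.ric} is due to Hansson, Maz'ya and Verbitsky \cite{HMV}. Removable sets are also treated in \cite{AdP,HMV}. Kalton and Verbitsky \cite{KV} extended the theory of \eqref{eq.le} to quasi-metric kernels, which covers the fractional Laplacian. Nguyen, Ok and Song \cite{NOS} considered nonlinear nonlocal operators whose kernels are pointwise comparable to the isotropic one.

The equation $(-\Delta)^su=|\nabla u|^p+\mu$ was studied by Chen and V\'eron \cite{CV} for $p<d/(d-2s+1)$. For larger $p$, sufficient capacity conditions were found by Abdellaoui and Peral \cite{AP} in bounded domains, and by de Borb\'on and Ochoa \cite{BO} in $\R^d$. The latter authors obtained a partial converse: if a positive solution exists, then $\mu$ does not charge sets of zero capacity. To our knowledge the full converse \eqref{eq.nec} has remained open, already for $L=-(-\Delta)^s$.

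Less is known for general L\'evy measures. Liouville theorems in the case $j=0$ are discussed in \cite{KL} and the references there. Dunst and Klimsiak \cite{DK} estimate the Green operator of a strictly stable generator using only its symbol and scaling. They solve the Dirichlet problem for \eqref{eq.le} when $p<d/(d-2s)$, where no capacity condition arises, and prove that points are removable for the remaining exponents.

The proofs of the known capacity criteria use the following facts.
\begin{enumerate}
\item[(i)] \emph{Pointwise bounds $|\nabla^jG(x)|\le C|x|^{\beta-d}$ for the Green function.} They reduce existence to a theorem of Maz'ya and Verbitsky \cite{MV} on Riesz potentials.
\item[(ii)] \emph{Locality.} In \cite{HMV}, necessity is proved by testing with $\varphi^q$. The chain rule produces the factor $\varphi^{q-1}$ that allows one to absorb $\nabla u$.
\end{enumerate}
Both fail under \eqref{eq.H}. For example, the Green function of $-\sum_i(-\partial_i^2)^s$ is infinite on the coordinate axes when $d\ge1+4s$; see \cite{BS} for this phenomenon.

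We work one dyadic scale at a time. At scale $2^k$, both $L$ and its Green operator are controlled by averages over balls of radius $2^k$ whose centres are shifted by $2^kz$. The distribution of the shift $z$ may be singular, but it has a moment of positive order. The central estimate, Theorem~\ref{th.shift}, says that shifts of size $2^m$ cost only a power of $m$ in the capacitary norm, so this moment suffices. Existence then follows by contraction. For necessity we localize the capacitary norm of the measure $-Lu$ and show that the resulting finite quantity $H$ satisfies $H\le C(1+H^{1/p})$. This inequality replaces (ii).

\subsection{Organization of the paper}

Section~\ref{sec2} fixes the notation and states the results quoted from nonlinear potential theory. Section~\ref{sec3} estimates the Green operator at a single scale, and Section~\ref{sec4} proves the capacitary bounds for shifted averages. In Section~\ref{sec5} we define solutions and derive the Liouville theorem. The capacity criterion is proved in Section~\ref{sec6} and applied to removable sets in Section~\ref{sec7}. The appendix derives the bounds on $b$ and $J$ implied by \eqref{eq.H}.

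\section{Preliminaries}
\label{sec2}

Measures are positive and Radon unless stated otherwise. A function $f\ge0$ is identified with the measure $f\,dx$. The letter $C$ denotes constants depending only on $d,s,p,\Lambda$, and further dependence is shown by subscripts.

\subsection{L\'evy operators}

The adjoint $L^*$ corresponds to $-b$ and $J(-dy)$. For $r>0$ let $L_r$ be the L\'evy operator with symbol $r^{2s}\psi(\xi/r)$, so that
\begin{equation}
\label{eq.scal}
L_r[u(r\,\cdot)]=r^{2s}(Lu)(r\,\cdot).
\end{equation}
Both $L^*$ and $L_r$ satisfy \eqref{eq.H} with the same $\Lambda$. By Appendix~\ref{app}, for $r>0$ and $0\le\theta<2s$,
\begin{equation}
\label{eq.J}
|b|\le C,\qquad\int\Bigl(1\wedge\frac{|y|^2}{r^2}\Bigr)J(dy)\le Cr^{-2s},\qquad\int_{|y|\ge1}|y|^\theta J(dy)\le C_\theta.
\end{equation}
Hence for each $\varphi\in C_c^\infty(\R^d)$ there is a ball $B$ such that
\begin{equation}
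\label{eq.Lphi}
|L^*\varphi(x)|\le C_\varphi\Bigl(\mathbf 1_B(x)+\int_{|y|\ge1}\mathbf 1_B(x-y)\,J(dy)\Bigr).
\end{equation}
In particular $\|L^*\varphi\|_1\le C_\varphi$. Moreover $\int L^*\varphi\,dx=0$, because $\psi(0)=0$.

\subsection{Shifted averages}

For $k\in\Z$ put $A_k\sigma(x):=\sigma(B(x,2^k))/|B(x,2^k)|$. The operator $A_k$ is self-adjoint, and
\begin{equation}
\label{eq.dbl}
A_k\sigma(x)\le2^dA_{k+1}\sigma(y)\quad\text{if }|x-y|\le2^k.
\end{equation}
A sequence of finite measures $(\rho_k)_{k\in\Z}$ on $\R^d$ defines the convolution operators
\begin{equation}
\label{eq.T}
T_k\sigma(x):=\int A_k\sigma(x+2^kz)\,\rho_k(dz).
\end{equation}

\begin{definition}
The sequence $(T_k)$ is \emph{admissible} if $\int(1+|z|)^{\beta/2}\rho_k(dz)\le C$ for all $k$. For an integer $m\ge1$, it is an \emph{$m$-shift} if every $\rho_k$ has mass at most one and is carried by $\{|z|\le2^m\}$.
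\end{definition}

Split $\rho_k$ over the sets $\{|z|\le2\}$ and $\{2^{m-1}<|z|\le2^m\}$, $m\ge2$. This shows that for an admissible sequence there are $m$-shifts $(S^m_k)_{k\in\Z}$ with
\begin{equation}
\label{eq.dec}
T_k\sigma\le C\sum_{m\ge1}2^{-m\beta/2}S_k^m\sigma.
\end{equation}

\subsection{Capacities}

In this subsection $\beta q<d$. Let $[\sigma]\in[0,\infty]$ be the least constant such that $\sigma(K)\le[\sigma]\Cp(K)$ for all compact $K$, and put
\[
\|f\|_X:=\bigl[|f|^p\bigr]^{1/p},\qquad N(\sigma):=\sup_{x\in\R^d,\,r>0}r^{\beta q-d}\sigma(B(x,r)).
\]
The (scalar or vector) functions with $\|f\|_X<\infty$ form a Banach space $X$, and all three quantities are translation invariant. A closed ball of radius $r$ has capacity $cr^{d-\beta q}$, and $|K|^{1-\beta q/d}\le C\Cp(K)$; see \cite{AH}. Therefore
\begin{equation}
\label{eq.ball}
N(\sigma)\le C[\sigma],\qquad[\mathbf 1_{B(x,r)}]\le Cr^{\beta q}.
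\end{equation}
Summing a geometric series, we also get
\begin{equation}
\label{eq.I}
I\sigma\asymp\sum_{k\in\Z}2^{k\beta}A_k\sigma.
\end{equation}

\begin{theorem}[see \cite{MV}]
\label{th.MV}
For every measure $\sigma$, with constants depending only on $d,\beta,p$,
\begin{equation}
\label{eq.MV}
[\sigma]\asymp\sup_{g\ge0,\ \|g\|_q\le1}\int(Ig)^q\,d\sigma\asymp\|I\sigma\|_X\asymp\Bigl\|\sup_k2^{k\beta}A_k\sigma\Bigr\|_X.
\end{equation}
\end{theorem}

The first two equivalences are contained in \cite[Theorem~2.1]{MV}. The last one combines two facts. By \cite{MW}, for $w\in A_1$ the $L^p(w)$-norm of $I\sigma$ is bounded by that of the fractional maximal function, with a constant controlled by the $A_1$ constant of $w$. By \cite[Lemma~3.1]{MV}, any such family of weighted inequalities between two functions implies the corresponding inequality between their $X$-norms.

\begin{lemma}
\label{lm.cap}
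Let $E$ be compact. If $\Cp(E)=0$, then $\mathcal H^t(E)=0$ for all $t>d-\beta q$. If $\Cp(E)>0$, then $E$ carries a measure $\mu\ne0$ with $[\mu]\le1$.
\end{lemma}
\begin{proof}
For the first assertion see \cite[Section~5.1]{AH}. For the second, take the capacitary measure $\mu$ of $E$. It satisfies $I[(I\mu)^{p-1}]\le1$ on its support \cite[Section~2.5]{AH}. Thus $\|I(\mathbf 1_K\mu)\|_p^p\le\mu(K)$ for compact $K$. If $g\ge0$ and $Ig\ge1$ on $K$, then $\mu(K)\le\int g\,I(\mathbf 1_K\mu)\le\|g\|_q\,\mu(K)^{1/p}$. Hence $\mu(K)\le\Cp(K)$.
\end{proof}

\section{The Green operator at a single scale}
\label{sec3}

By \eqref{eq.H}, the semigroup generated by $L$ has the form $P_tf=p_t*f$ with smooth probability densities $p_t$. Put
\[
t_k:=2^{2sk},\qquad G_k:=\int_{t_k}^{t_{k+1}}p_t\,dt,\qquad k\in\Z.
\]
The next proof uses the standard separation of small and large jumps, as in \cite{BS}.

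\begin{lemma}
\label{lm.green}
There is an admissible sequence $(T_k)$ such that for every measure $\sigma$, all $k\in\Z$ and $i\in\{0,1\}$,
\begin{equation}
\label{eq.green}
p_{t_k}*\sigma\le T_k\sigma,\qquad|\nabla^iG_k|*\sigma\le2^{k(2s-i)}T_k\sigma.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $L$ by $L_{2^k}$, we may assume that $k=0$. It then suffices to estimate $\nabla^ip_t$ for $1\le t\le4$. Let $\psi_0$ be the symbol obtained by deleting the jumps with $|y|\ge1$. By \eqref{eq.H} and \eqref{eq.J}, $\operatorname{Re}\psi_0(\xi)\ge\Lambda^{-1}|\xi|^{2s}-C$, and each derivative of $\psi_0$ is bounded by a constant multiple of $(1+|\xi|)^2$. Hence the functions $e^{-t\psi_0}$, $1\le t\le4$, lie in a bounded subset of the Schwartz space that depends only on $d,s,\Lambda$.

Put $J_1(dy):=\mathbf 1_{\{|y|\ge1\}}J(-dy)$. Then $p_t=f_t*\Pi_t$, where
\[
|f_t(x)|+|\nabla f_t(x)|\le C(1+|x|)^{-d-1},\qquad
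\Pi_t=e^{-tJ_1(\R^d)}\sum_{n\ge0}\frac{t^nJ_1^{*n}}{n!}\le\Pi:=\sum_{n\ge0}\frac{4^nJ_1^{*n}}{n!}.
\]
Thus $|\nabla^ip_t|\le C\kappa$ with $\kappa:=(1+|\cdot|)^{-d-1}*\Pi$. The weight $(1+|z|)^{\beta/2}$ is submultiplicative and $\beta/2<\min\{1,2s\}$. So \eqref{eq.J} gives $\int(1+|z|)^{\beta/2}\kappa(z)\,dz\le C$. Finally, $\kappa\le CA_0\kappa$, and hence $\kappa*\sigma\le C\kappa*A_0\sigma$. We may therefore take $\rho_0(dz)=C\kappa(-z)\,dz$.
\end{proof}

\section{Capacitary estimates for shifted averages}
\label{sec4}

In this section $\beta q<d$, and $(S_k)$ is an $m$-shift given by measures $(\rho_k)$. The adjoint sequence $(S_k^*)$ is also an $m$-shift. We begin with a version of the known logarithmic bound for shifted maximal functions on Lebesgue spaces; cf.\ \cite[Chapter~II]{Stein}.

\begin{lemma}
\label{lm.max}
For $1<r<\infty$ and $h\ge0$ we have $\|\sup_kS_kh\|_r\le C_r\,m\|h\|_r$.
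\end{lemma}
\begin{proof}
We use Z\'o's theorem \cite{Zo}. It states that if
\[
\sup_k\|K_k\|_1\le a,\qquad\sup_{y\ne0}\int_{|x|>2|y|}\sup_k|K_k(x-y)-K_k(x)|\,dx\le a,
\]
then $\|\sup_k|K_k*h|\|_r\le C_ra\|h\|_r$.

Fix a Lipschitz function $\chi\ge\mathbf 1_{B(0,1)}/|B(0,1)|$ supported in $B(0,2)$, and put $K_k(x):=2^{-kd}\int\chi(2^{-k}x+z)\,\rho_k(dz)$. Then $S_kh\le K_k*h$, and
\[
\|K_k\|_1\le C,\qquad\|K_k(\cdot-y)-K_k\|_1\le C(1\wedge2^{-k}|y|).
\]
If $2^{k+m+1}\le|y|$, then both $K_k(x)$ and $K_k(x-y)$ vanish for $|x|>2|y|$. Summing over the remaining $k$ shows that we may take $a=Cm$.
\end{proof}

\begin{lemma}
\label{lm.carl}
Let $1\le r_0<q$, and let $\sigma_k$, $k\in\Z$, be measures with $N(\sigma_k)\le1$. Then for $f\ge0$,
\[
\sum_k2^{k\beta q}\int\bigl(A_k(f^{r_0})\bigr)^{q/r_0}\,d\sigma_k\le C_{r_0}\|f\|_q^q.
\]
\end{lemma}
\begin{proof}
The measure $\sum_k2^{k\beta q}\sigma_k\otimes\delta_{2^k}$ on $\R^d\times(0,\infty)$ gives the set $B(x,r)\times(0,r]$ mass at most $\sum_{2^k\le r}2^{k\beta q}r^{d-\beta q}\le Cr^d$. It is therefore a Carleson measure. Apply Carleson's embedding theorem \cite[Chapter~II, \S2]{Stein} to $f^{r_0}\in L^{q/r_0}$.
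\end{proof}

\begin{lemma}
\label{lm.rem}
Let $N(\sigma_k)\le1$ for all $k$, and let $g,h\ge0$ satisfy $\|g\|_q,\|h\|_q\le1$. Put
\begin{equation}
\label{eq.ek}
e_k:=\sum_{l\le k+m}2^{l\beta}A_lg.
\end{equation}
Then
\begin{equation}
\label{eq.rem}
\sum_k\int e_k^q\,S_k\sigma_k\,dx\le Cm^q,\qquad
\sum_k2^{k\beta}\int e_k^{q-1}h\,S_k\sigma_k\,dx\le Cm^{q-1}.
\end{equation}
\end{lemma}
\begin{proof}
Put $w_k(x):=\int A_{k+1}\sigma_k(x+2^kz)\,\rho_k(dz)$. This is the convolution of $\sigma_k$ with a measure of mass at most one, so $N(w_k)\le1$. By \eqref{eq.dbl}, $S_k\sigma_k\le2^dA_kw_k$. Hence
\begin{equation}
\label{eq.wk}
\int f\,S_k\sigma_k\,dx\le2^d\int(A_kf)\,w_k\,dx,\qquad f\ge0.
\end{equation}
For $r_0\in(1,q)$ define $r$ by $(q-1)/r+1/r_0=1$. Then $r>q$, and $r\to q$ as $r_0\to q$. Fix $r_0$ so that $1/r_0-1/r<\beta/d$, and put $E_k:=(A_k(e_k^r))^{1/r}$. We claim that
\begin{equation}
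\label{eq.Ek}
E_k\le C\sum_{i=1}^{m+1}2^{(k+i)\beta}\bigl(A_{k+i}(g^{r_0})\bigr)^{1/r_0}.
\end{equation}

The terms of \eqref{eq.ek} with $l\le k$ sum to $R_k*g$, where $R_k(y)\le C|y|^{\beta-d}\mathbf 1_{\{|y|<2^k\}}$. Let $1/t=1-1/r_0+1/r$. By the choice of $r_0$, we have $\|R_k\|_t\le C2^{k(\beta-d+d/t)}$. Young's inequality gives
\[
\|R_k*g\|_{L^r(B(x,2^k))}\le C2^{k(\beta-d/r_0+d/r)}\|g\|_{L^{r_0}(B(x,2^{k+1}))}.
\]
This accounts for the term $i=1$ in \eqref{eq.Ek}. For $k<l\le k+m$, \eqref{eq.dbl} and Jensen's inequality give $A_lg\le2^d(A_{l+1}(g^{r_0})(x))^{1/r_0}$ on $B(x,2^k)$. This proves \eqref{eq.Ek}.

For each $i$ apply Lemma~\ref{lm.carl} to the sequence $(w_{k-i})_{k\in\Z}$. By \eqref{eq.Ek} and Minkowski's inequality,
\begin{equation}
\label{eq.Ew}
\sum_k\int E_k^q\,w_k\,dx\le Cm^q.
\end{equation}
Since $A_k(e_k^q)\le E_k^q$, the first estimate in \eqref{eq.rem} follows from \eqref{eq.wk} and \eqref{eq.Ew}.

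Next, $A_k(e_k^{q-1}h)\le E_k^{q-1}(A_k(h^{r_0}))^{1/r_0}$. By \eqref{eq.wk} and H\"older's inequality, the second sum in \eqref{eq.rem} is at most
\[
2^d\Bigl(\sum_k\int E_k^qw_k\,dx\Bigr)^{1/p}\Bigl(\sum_k2^{k\beta q}\int\bigl(A_k(h^{r_0})\bigr)^{q/r_0}w_k\,dx\Bigr)^{1/q}.
\]
We conclude by \eqref{eq.Ew} and Lemma~\ref{lm.carl}, since $q/p=q-1$.
\end{proof}

\begin{theorem}
\label{th.shift}
For every function $F\ge0$ and every measure $\sigma$,
\begin{align}
\label{eq.shA}
\Bigl\|\sup_kS_kF\Bigr\|_X&\le Cm^q\|F\|_X,\\
\label{eq.shB}
\Bigl\|\sum_k2^{k\beta}S_k\sigma\Bigr\|_X&\le Cm^q[\sigma].
\end{align}
\end{theorem}
\begin{proof}
\noindent\textbf{Step 1. Moving the weight across the shift.}
For $g\ge0$ with $\|g\|_q\le1$, put $\phi:=\sum_l2^{l\beta}A_lg$ and define $e_k$ by \eqref{eq.ek}. By \eqref{eq.I}, \eqref{eq.MV} and the identity $(q-1)p=q$,
\begin{equation}
\label{eq.norm}
\|f\|_X\asymp\sup_g\|\phi^{q-1}f\|_p.
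\end{equation}
The value $S_kf(x)$ involves $f(y)$ only for $|x-y|\le2^{k+m+1}$. For such $y$, applying \eqref{eq.dbl} to the terms with $l>k+m$ gives $\phi(x)\le2^d\phi(y)+e_k(x)$. Consequently,
\begin{equation}
\label{eq.comm}
\phi^{q-1}S_kf\le CS_k(\phi^{q-1}f)+Ce_k^{q-1}S_kf,\qquad f\ge0.
\end{equation}

\medskip
\noindent\textbf{Step 2. Proof of \eqref{eq.shA}.}
Let $\|F\|_X=1$. Then $N(F^p)\le C$ by \eqref{eq.ball}. By \eqref{eq.comm} and the inequality $(S_kF)^p\le S_k(F^p)$,
\[
\Bigl\|\phi^{q-1}\sup_kS_kF\Bigr\|_p^p\le C\Bigl\|\sup_kS_k(\phi^{q-1}F)\Bigr\|_p^p+C\sum_k\int e_k^q\,S_k(F^p)\,dx.
\]
By Lemma~\ref{lm.max}, \eqref{eq.norm} and Lemma~\ref{lm.rem}, the right-hand side is at most $C(m^p+m^q)\le Cm^{pq}$. Now take the supremum over $g$.

\medskip
\noindent\textbf{Step 3. Proof of \eqref{eq.shB}.}
Let $[\sigma]=1$ and $\sigma_k:=A_{k+1}\sigma$. Then $N(\sigma_k)\le C$ and $\sum_k2^{k\beta}\sigma_k\le CI\sigma$. Moreover, $S_k\sigma\le2^dS_k\sigma_k$ by \eqref{eq.dbl}. Let $h\ge0$ with $\|h\|_q\le1$. By \eqref{eq.comm} with $f=\sigma_k$,
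\[
\int h\,\phi^{q-1}\sum_k2^{k\beta}S_k\sigma\,dx
\le C\int\Bigl(\sup_kS_k^*h\Bigr)\phi^{q-1}I\sigma\,dx+C\sum_k2^{k\beta}\int e_k^{q-1}h\,S_k\sigma_k\,dx.
\]
By Lemma~\ref{lm.max}, \eqref{eq.norm} and \eqref{eq.MV}, the first term on the right is at most $Cm\|I\sigma\|_X\le Cm$. By Lemma~\ref{lm.rem}, the second is at most $Cm^{q-1}$. Taking the supremum over $h$ and $g$ completes the proof.
\end{proof}

\begin{corollary}
\label{cor.green}
There is $C_*=C_*(d,s,p,\Lambda)$ such that for every measure $\sigma$,
\[
\Bigl\|\sum_k|\nabla^jG_k|*\sigma\Bigr\|_X\le C_*[\sigma].
\]
\end{corollary}
\begin{proof}
Combine \eqref{eq.green}, \eqref{eq.dec} and \eqref{eq.shB}, and note that $\sum_m2^{-m\beta/2}m^q<\infty$.
\end{proof}

\section{Distributional solutions and the Liouville theorem}
\label{sec5}

In this section $p>1$ is arbitrary.

\begin{definition}
\label{def.sol}
Let $\mathscr T$ be the space of $u\in L^1_{\mathrm{loc}}(\R^d)$ for which there are $C_u,n\ge0$ such that, for all $x\in\R^d$,
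\begin{equation}
\label{eq.tail}
\int_{B(x,2)}|u|\le C_u(1+|x|)^n,\qquad\int_{|y|\ge2+2|x|}\Bigl(\int_{B(x+y,2)}|u|\Bigr)J(dy)\le C_u.
\end{equation}
A function $u\in\mathscr T\cap W^{j,1}_{\mathrm{loc}}(\R^d)$ with $|\nabla^ju|\in L^p_{\mathrm{loc}}(\R^d)$ is a \emph{supersolution} of \eqref{eq.main} if
\[
-\int uL^*\varphi\,dx\ge\int|\nabla^ju|^p\varphi\,dx+\int\varphi\,d\mu,\qquad0\le\varphi\in C_c^\infty(\R^d).
\]
It is a \emph{solution} if equality always holds.
\end{definition}

\begin{remark}
\label{rem.tail}
If $u\in\mathscr T$, then $uL^*\varphi\in L^1(\R^d)$. To see this, cover the ball in \eqref{eq.Lphi} by finitely many balls of radius $2$.

In the second integral in \eqref{eq.tail} we have $1+|z|\le3|y|$ for $z\in B(x+y,2)$. Hence, by \eqref{eq.J}, $\mathscr T$ contains every $u$ with $\int_{B(x,1)}|u|\le C_u(1+|x|)^\theta$ for some $\theta<2s$. If $J(dy)\le c|y|^{-d-2s}dy$, then by Fubini's theorem $\mathscr T$ contains all of $L^1((1+|x|)^{-d-2s}dx)$.
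\end{remark}

In the rest of this section $u$ is a supersolution, and
\[
F:=|\nabla^ju|,\qquad\nu:=-Lu.
\]
The distribution $\nu$ is positive. It is therefore a measure, and $\nu\ge F^p+\mu$.

\begin{lemma}
\label{lm.basic}
There is an admissible sequence $(T_k)$ such that
\begin{equation}
\label{eq.basic}
2^{k\beta}A_k\nu\le T_kF,\qquad k\in\Z.
\end{equation}
Moreover, $A_0F$ is bounded.
\end{lemma}
\begin{proof}
\noindent\textbf{Step 1. Proof of \eqref{eq.basic}.}
This step uses the tail condition only through the integrability of $uL^*\varphi$ for test functions $\varphi$, which is preserved by scaling. By \eqref{eq.scal} we may thus assume that $k=0$.

Fix an even $\varphi\in C_c^\infty(B(0,2))$ with $\varphi\ge\mathbf 1_{B(0,1)}$, and put $v:=u*\varphi$. Then
\begin{equation}
\label{eq.v}
|\nabla^iv(x)|\le C\int_{B(x,2)}F,\qquad j\le i\le2.
\end{equation}
By Fubini's theorem $\nu*\varphi=-Lv$, with $Lv$ given by \eqref{eq.L}. Therefore \eqref{eq.J} and \eqref{eq.v} yield
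\begin{equation}
\label{eq.Lv}
A_0\nu(x)\le C\int_{B(x,3)}F+C\int_{|y|\ge1}|v(x+y)-v(x)|\,J(dy).
\end{equation}
If $j=0$, we bound $|v(x+y)|$ and $|v(x)|$ separately by \eqref{eq.v}, and put $J':=\mathbf 1_{\{|y|\ge1\}}J$. If $j=1$, we use
\begin{equation}
\label{eq.seg}
|v(x+y)-v(x)|\le C|y|\int_0^1\Bigl(\int_{B(x+ty,2)}F\Bigr)dt.
\end{equation}
In that case $J'$ denotes the image of $|y|\mathbf 1_{\{|y|\ge1\}}J(dy)\,\mathbf 1_{[0,1]}(t)\,dt$ under $(y,t)\mapsto ty$.

Since $j+\beta/2<2s$, in both cases $\int(1+|z|)^{\beta/2}J'(dz)\le C$. As
\begin{equation}
\label{eq.cover}
\int_{B(x,3)}F\le\int_{B(0,4)}A_0F(x+z)\,dz,
\end{equation}
we obtain \eqref{eq.basic} with $\rho_0=C\mathbf 1_{B(0,4)}*(\delta_0+J')$.

\medskip
\noindent\textbf{Step 2. Boundedness of $A_0F$.}
Put $\Theta(R):=\sup_{|x|\le R}A_0F(x)$. By Jensen's inequality, $(A_0F)^p\le A_0\nu\le C|Lv|$. By \eqref{eq.tail}, the function $Lv$ grows at most polynomially, and hence so does $\Theta$.

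Let $R\ge4$ and $|x|\le R$. Split the last integral in \eqref{eq.Lv} at $|y|=3R$. By \eqref{eq.v}, \eqref{eq.seg}, \eqref{eq.cover} and \eqref{eq.J}, the part $|y|<3R$ is at most $C\Theta(5R)$. The same bound holds for the first term in \eqref{eq.Lv}, and we also have $|v(x)|\le|v(0)|+CR^j\Theta(5R)$. By \eqref{eq.tail}, \eqref{eq.J} and the inequality $j<2s$, the part $|y|\ge3R$ is at most
\[
C_u+CR^{-2s}|v(x)|\le C_u+C\Theta(5R).
\]
Thus $\Theta(R)^p\le C_u+C\Theta(5R)$. If $\Theta$ were unbounded, we would have $\Theta(5R)\ge\Theta(R)^{(p+1)/2}\ge2$ for all large $R$. Then $\Theta(5^lR)$ would grow doubly exponentially in $l$, contrary to the polynomial bound.
\end{proof}

\begin{proposition}
\label{prop.morrey}
For all $x\in\R^d$ and $r>0$ we have $\nu(B(x,r))\le Cr^{d-\beta q}$.
\end{proposition}
\begin{proof}
Since $A_0F$ is bounded, $a_k:=\sup A_kF$ is finite for every $k$. By Jensen's inequality and \eqref{eq.basic},
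\begin{equation}
\label{eq.ak}
a_k^p\le\sup A_k\nu\le C2^{-k\beta}a_k.
\end{equation}
Hence $a_k\le C2^{-k\beta(q-1)}$, and so $\sup A_k\nu\le C2^{-k\beta q}$.
\end{proof}

\begin{corollary}
\label{cor.liou}
If $\beta q\ge d$ and $u$ is a supersolution of \eqref{eq.main}, then $\mu=0$ and $\nabla^ju=0$ a.e.
\end{corollary}
\begin{proof}
It suffices to show that $\nu=0$. If $\beta q>d$, let $r\to\infty$ in Proposition~\ref{prop.morrey}.

If $\beta q=d$, that proposition shows that $\nu$ is finite, so $F\in L^p(\R^d)$. We claim that $2^{kd/p}a_k\to0$ as $k\to\infty$. This is clear for $F\in L^1\cap L^p$, and the general case follows by density from the bound $2^{kd/p}a_k\le C\|F\|_p$. Since $d-\beta=d/p$, \eqref{eq.ak} gives $\nu(B(0,2^k))\le C2^{kd/p}a_k\to0$.
\end{proof}

\section{The capacity criterion}
\label{sec6}

From now on $\beta q<d$.

\begin{theorem}
\label{th.nec}
There is $C_0=C_0(d,s,p,\Lambda)$ such that every supersolution of \eqref{eq.main} satisfies $[-Lu]\le C_0$. In particular, \eqref{eq.nec} holds.
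\end{theorem}
\begin{proof}
\noindent\textbf{Step 1. Localization.}
By Lemma~\ref{lm.basic} and Proposition~\ref{prop.morrey},
\begin{equation}
\label{eq.three}
F^p\le\nu,\qquad2^{k\beta}A_k\nu\le T_kF,\qquad N(\nu)\le C.
\end{equation}
We show that these relations alone imply $[\nu]\le C$. They persist when $F$ and $\nu$ are convolved with the same mollifier. Moreover, $Ig$ is lower semicontinuous for $g\ge0$. So by \eqref{eq.MV}, a uniform bound for the mollified measures implies one for $\nu$. We may therefore assume that $\nu$ is a bounded function.

Fix $n\in\Z$, put $R:=2^n$, and let
\[
H:=\sup_{x\in\R^d}[\mathbf 1_{B(x,R)}\nu].
\]
This number is finite by \eqref{eq.ball}. By a covering argument,
\begin{equation}
\label{eq.3B}
[\mathbf 1_{B(x,3R)}\nu]\le CH,\qquad x\in\R^d.
\end{equation}
Let $B$ be a ball of radius $R$ and $\sigma:=\mathbf 1_B\nu$. We estimate the last quantity in \eqref{eq.MV}.

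\medskip
\noindent\textbf{Step 2. Scales $k\ge n$.}
If $B(x,2^k)$ meets $B$, then $B\subset B(x,2^{k+2})$. Since $\nu(B)\le CR^{d-\beta q}$, we get $A_k\sigma\le CR^{-\beta q}A_{k+2}\mathbf 1_B$. By \eqref{eq.MV} and \eqref{eq.ball},
\begin{equation}
\label{eq.large}
\Bigl\|\sup_{k\ge n}2^{k\beta}A_k\sigma\Bigr\|_X\le CR^{-\beta q}[\mathbf 1_B]\le C.
\end{equation}

\medskip
\noindent\textbf{Step 3. Scales $k<n$.}
For these $k$ the function $A_k\sigma$ vanishes outside $2B$. By \eqref{eq.three} and \eqref{eq.dec},
\[
\sup_{k<n}2^{k\beta}A_k\sigma\le C\sum_{m\ge1}2^{-m\beta/2}\,\mathbf 1_{2B}\sup_{k<n}S_k^mF.
\]
Fix $m$. If $k<n-m$, then $2^{k+m+1}\le R$, so $S_k^mF=S_k^m(\mathbf 1_{3B}F)$ on $2B$. By \eqref{eq.shA}, \eqref{eq.three} and \eqref{eq.3B},
\[
\Bigl\|\mathbf 1_{2B}\sup_{k<n-m}S_k^mF\Bigr\|_X\le Cm^q\|\mathbf 1_{3B}F\|_X\le Cm^qH^{1/p}.
\]
There remain the $m$ indices $n-m\le k<n$. For each of them $(S_k^mF)^p\le S_k^m\nu$. The function $S_k^m\nu$ is an average of translates of $\nu$ with total weight at most one. Hence \eqref{eq.3B} and translation invariance give $\|\mathbf 1_{2B}S_k^mF\|_X\le CH^{1/p}$. Summing over these indices and then over $m$, we obtain
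\begin{equation}
\label{eq.small}
\Bigl\|\sup_{k<n}2^{k\beta}A_k\sigma\Bigr\|_X\le C\sum_{m\ge1}2^{-m\beta/2}(m^q+m)H^{1/p}\le CH^{1/p}.
\end{equation}

\medskip
\noindent\textbf{Step 4. Absorption.}
By \eqref{eq.MV}, \eqref{eq.large} and \eqref{eq.small}, $[\mathbf 1_B\nu]\le C(1+H^{1/p})$. Taking the supremum over $B$ gives $H\le C(1+H^{1/p})$. Since $H<\infty$ and $p>1$, it follows that $H\le C$, with a constant independent of $n$. Every compact set lies in some ball $B(0,2^n)$, so $[\nu]\le C$.
\end{proof}

\begin{theorem}
\label{th.suf}
There is $c_0=c_0(d,s,p,\Lambda)>0$ such that if $[\mu]\le c_0$, then \eqref{eq.main} has a solution $u$ with $\|\nabla^ju\|_X\le2C_*[\mu]$. If $\beta q>2s$, the solution can be chosen non-negative.
\end{theorem}
\begin{proof}
\noindent\textbf{Step 1. The fixed point.}
For $f\in X$, scalar if $j=0$ and $\R^d$-valued if $j=1$, put
\[
\Phi(f):=\sum_k(\nabla^jG_k)*(|f|^p+\mu).
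\]
Let $\delta:=2C_*[\mu]$ and $\|f\|_X,\|h\|_X\le\delta$. We have $\bigl||f|^p-|h|^p\bigr|\le p(|f|+|h|)^{p-1}|f-h|$. Hence Corollary~\ref{cor.green} and H\"older's inequality give
\[
\|\Phi(f)\|_X\le C_*\delta^p+\frac\delta2,\qquad\|\Phi(f)-\Phi(h)\|_X\le C_*p(2\delta)^{p-1}\|f-h\|_X.
\]
Choose $c_0$ so that $C_*p(4C_*c_0)^{p-1}\le1/2$. Then $\Phi$ is a contraction of the closed ball of radius $\delta$. Let $f$ be its fixed point and $\nu:=|f|^p+\mu$. By \eqref{eq.ball}, $N(\nu)\le C$.

\medskip
\noindent\textbf{Step 2. Construction of $u$.}
Let $(T_k)$ be the sequence from Lemma~\ref{lm.green}. The bound on $N(\nu)$ gives $T_k\nu\le C2^{-k\beta q}$ and $\int_{B(x,1)}T_k\nu\le C$. Hence, for $i\in\{0,1\}$ and $x\in\R^d$,
\begin{equation}
\label{eq.pieces}
\|\nabla^i(G_k*\nu)\|_\infty\le C2^{k(2s-i-\beta q)},\qquad\int_{B(x,1)}|\nabla^i(G_k*\nu)|\le C2^{k(2s-i)}.
\end{equation}
If $k\ge0$ and $\beta q\le2s$, put $u_k:=G_k*\nu-(G_k*\nu)(0)$. This case occurs only for $j=1$. Otherwise put $u_k:=G_k*\nu$.

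We use the first bound in \eqref{eq.pieces} for $k\ge0$, noting that $2s-j-\beta q=-\beta(q-1)<0$, and the second bound for $k<0$. It follows that $u:=\sum_ku_k$ converges in $W^{j,1}_{\mathrm{loc}}(\R^d)$, that $\nabla^ju=\Phi(f)=f$, and that
\begin{equation}
\label{eq.dom}
\int_{B(x,1)}\sum_k|u_k|\le C(1+|x|)^j.
\end{equation}
By Remark~\ref{rem.tail}, $u\in\mathscr T$. If $\beta q>2s$, then $u\ge0$.

\medskip
\noindent\textbf{Step 3. The equation.}
Let $\varphi\in C_c^\infty(\R^d)$, and let $(P_t^*)$ be the semigroup generated by $L^*$. Recall that $G_k*\nu$ is bounded, $L^*\varphi\in L^1$ and $\int L^*\varphi\,dx=0$. By Fubini's theorem,
\[
-\int u_kL^*\varphi\,dx=-\int\!\!\int_{t_k}^{t_{k+1}}P_t^*L^*\varphi\,dt\,d\nu=\gamma_k-\gamma_{k+1},\qquad\gamma_k:=\int\varphi\,(p_{t_k}*\nu)\,dx.
\]
By \eqref{eq.green}, $|\gamma_k|\le C_\varphi2^{-k\beta q}\to0$ as $k\to\infty$. The function $y\mapsto\int\varphi(x+y)\,\nu(dx)$ is bounded and continuous, and $p_t\to\delta_0$ weakly as $t\to0$. So $\gamma_k\to\int\varphi\,d\nu$ as $k\to-\infty$. By \eqref{eq.dom} and Remark~\ref{rem.tail} we may sum over $k$. This gives $-Lu=\nu=|\nabla^ju|^p+\mu$.
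\end{proof}

\begin{corollary}
For a measure $\mu$ the following are equivalent:
\begin{enumerate}
\item[(1)] the equation $-Lu=|\nabla^ju|^p+\varepsilon\mu$ has a supersolution for some $\varepsilon>0$ and some $L$ satisfying \eqref{eq.H};
\item[(2)] for every $L$ satisfying \eqref{eq.H}, it has a solution for all small $\varepsilon>0$;
\item[(3)] $[\mu]<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{th.nec} gives (1)$\Rightarrow$(3), and Theorem~\ref{th.suf} gives (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is obvious.
\end{proof}

\begin{remark}
By \eqref{eq.ball}, condition (3) holds for $\mu=\mathbf 1_{B(0,1)}$. The range of exponents in Corollary~\ref{cor.liou} is therefore optimal for every operator $L$.
\end{remark}

\section{Removable sets}
\label{sec7}

\begin{definition}
Let $E$ be compact. Consider the non-negative functions $u\in\mathscr T\cap W^{j,1}_{\mathrm{loc}}(\R^d)$ such that
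\[
|\nabla^ju|\in L^p_{\mathrm{loc}}(\R^d\setminus E),\qquad-Lu=|\nabla^ju|^p\quad\text{in }\mathscr D'(\R^d\setminus E).
\]
We call $E$ \emph{removable} if each of them is a solution of \eqref{eq.main} in $\R^d$ with $\mu=0$.
\end{definition}

\begin{theorem}
\label{th.rem}
Let $2s<\beta q<d$. A compact set $E$ is removable if and only if $\Cp(E)=0$.
\end{theorem}
\begin{proof}
Suppose that $\Cp(E)>0$. By Lemma~\ref{lm.cap}, $E$ carries a measure $\mu\ne0$ with $[\mu]\le c_0$. The non-negative solution given by Theorem~\ref{th.suf} shows that $E$ is not removable.

Now let $\Cp(E)=0$, and let $u$ be as in the definition. By Lemma~\ref{lm.cap}, $\mathcal H^{d-2s}(E)=0$. We first show that $-Lu\ge0$ in $\R^d$, using cut-off functions in the manner of Harvey and Polking \cite{HP}.

\medskip
\noindent\textbf{Step 1. Truncation.}
For $M>0$ put $\Gamma_M(t):=M(1-e^{-t/M})$. Let $u_\varepsilon$ be the mollification of $u$ at scale $\varepsilon$. Then $Lu_\varepsilon\le0$ at all points whose distance from $E$ exceeds $\varepsilon$. Since $\Gamma_M$ is concave and increasing, $L[\Gamma_M(u_\varepsilon)]\le\Gamma_M'(u_\varepsilon)Lu_\varepsilon\le0$ at these points. Letting $\varepsilon\to0$, we get
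\begin{equation}
\label{eq.kato}
\int\Gamma_M(u)L^*\zeta\,dx\le0,\qquad0\le\zeta\in C_c^\infty(\R^d\setminus E).
\end{equation}

\medskip
\noindent\textbf{Step 2. Cut-off functions.}
Given $\delta>0$, cover $E$ by finitely many balls $B(x_i,r_i)$ with $r_i\le1$ and $\sum_ir_i^{d-2s}\le\delta$. Fix $\eta\in C_c^\infty(\R^d)$ with $\eta\ge\mathbf 1_{B(0,1)}$. Fix also a smooth concave function $\Psi:[0,\infty)\to[0,1]$ with $\Psi(0)=0$ and $\Psi=1$ on $[1,\infty)$. Put
\[
\eta_i(x):=\eta\Bigl(\frac{x-x_i}{r_i}\Bigr),\qquad\omega:=\Psi\Bigl(\sum_i\eta_i\Bigr).
\]
Then $\omega\in C_c^\infty(\R^d)$, $\omega=1$ near $E$, and $\|\omega\|_1\le C\delta$.

By \eqref{eq.scal}, $\|L^*\eta_i\|_1\le Cr_i^{d-2s}$. By concavity, $L^*\omega\le C\sum_i|L^*\eta_i|$. Since $\int L^*\omega\,dx=0$, it follows that $\|L^*\omega\|_1\le C\delta$. For $\varphi\in C_c^\infty(\R^d)$ we have
\[
L^*(\varphi\omega)=\varphi L^*\omega+\omega L^*\varphi+\int\bigl(\varphi(\cdot-y)-\varphi\bigr)\bigl(\omega(\cdot-y)-\omega\bigr)J(dy).
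\]
By \eqref{eq.J}, the $L^1$-norm of the last term is at most
\[
C_\varphi\sum_ir_i^d\int(1\wedge|y|)\Bigl(1\wedge\frac{|y|}{r_i}\Bigr)J(dy)\le C_\varphi\delta.
\]
Hence $\|L^*(\varphi\omega)\|_1\le C_\varphi\delta$.

\medskip
\noindent\textbf{Step 3. Conclusion.}
Let $\varphi\ge0$ and take $\zeta=\varphi(1-\omega)$ in \eqref{eq.kato}. This gives $\int\Gamma_M(u)L^*\varphi\,dx\le C_\varphi M\delta$. Let $\delta\to0$ and then $M\to\infty$. By dominated convergence, $\int uL^*\varphi\,dx\le0$.

Thus $\nu:=-Lu$ is a measure on $\R^d$, and it agrees with $|\nabla^ju|^p$ outside $E$. Since $|E|=0$, we conclude that $|\nabla^ju|\in L^p_{\mathrm{loc}}(\R^d)$ and that $u$ solves \eqref{eq.main} with $\mu=\mathbf 1_E\nu$. By Theorem~\ref{th.nec}, $\mu(E)\le C_0\Cp(E)=0$.
\end{proof}

\appendix

\section{Bounds implied by the symbol}
\label{app}

We prove \eqref{eq.J}. The average of $1-\cos(\xi\cdot y)$ over the ball $\{|\xi|<1/r\}$ is at least $c(1\wedge|y|^2/r^2)$, where $c=c(d)>0$. Averaging the inequality
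\[
\int(1-\cos(\xi\cdot y))\,J(dy)=\operatorname{Re}\psi(\xi)\le\Lambda|\xi|^{2s}
\]
over this ball gives the second bound in \eqref{eq.J}. In particular $J(\{|y|\ge r\})\le Cr^{-2s}$. Summing over dyadic annuli gives the third bound. Finally, for $|\xi|=1$,
\[
|b\cdot\xi|\le|\psi(\xi)|+2\int(1\wedge|y|^2)\,J(dy)\le C.
\]

\end{document}
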